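\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,bm}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{Non-trivial Cameron-Liebler sets of generators\\ in polar spaces of rank five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct Cameron-Liebler sets of generators from integral lattices. For a prime $p\equiv\pm1\pmod5$ we attach a lattice to each generator of $\cQ^+(11,p)$. Two isometry classes occur, and each gives a degree one Cameron-Liebler set. These two sets contain asymptotically $22/67$ and $45/67$ of all generators, but only a bounded number of point-pencils. A second construction shows that $\cQ^+(11,p)$ has a non-trivial Cameron-Liebler set for every prime $p\equiv1\pmod3$. To our knowledge these are the first non-trivial examples of rank six. We also determine all parameters that occur in $\cQ(6,q)$, $\cQ^+(7,q)$ and $\mathcal{H}(5,q^2)$, and in $\cQ^+(9,q)$ for infinitely many $q$.
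\end{abstract}

\section{Introduction}

Cameron-Liebler line classes originate in a question of Cameron and Liebler~\cite{cl} on the orbits of subgroups of $\mathrm{P\Gamma L}(n+1,q)$. Many non-trivial line classes have since been found in $\PG(3,q)$. None is known in a projective space of higher dimension, and none exists if the dimension is large compared to $q$; see~\cite{fi2,ihr}.

De Boeck, Rodgers, Storme and \v{S}vob~\cite{drss} carried the concept over to generators of finite classical polar spaces. They asked which parameters occur and what the examples look like, and they classified the sets with parameter at most $q^{e-1}+1$ in a large class of polar spaces. This was extended in~\cite{dd}, and related evidence for triviality was given by Filmus and Ihringer~\cite{fi}. We use the following version of the definition, from~\cite{dd,fi}.

\begin{definition}
A set $\cL$ of generators of a polar space is a \emph{degree one Cameron-Liebler set} if its characteristic vector is a real linear combination of characteristic vectors of point-pencils. Its \emph{parameter} $x$ is $|\cL|$ divided by the size of a point-pencil. We call $\cL$ \emph{trivial} if $\cL$ or its complement is a disjoint union of point-pencils and of generator sets of embedded polar spaces of the same rank.
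\end{definition}

Such a set is a Cameron-Liebler set in the sense of~\cite{drss}, by~\cite[Theorem 3.7]{drss}. In a hyperbolic quadric the embedded polar spaces in the definition do not occur.

The first non-trivial examples are due to De Boeck, D'haeseleer and Rodgers~\cite{ddr}, and more were given by Ihringer and Rodgers~\cite{ir}. All examples that we know of have rank at most five. Those of rank five lie in $\cQ^+(9,q)$ and contain a proportion of the generators that tends to $0$ as $q$ grows.

In this article we give examples of rank six that contain a fixed positive proportion of the generators. They come from lattices. The closest earlier work is the construction of ovoids of $\cQ^+(7,p)$ from the lattice $E_8$ by Conway, Kleidman and Wilson~\cite{ckw} and Moorhouse~\cite{moo}. From these papers we take the idea of reducing a shell of a lattice modulo $p$. We combine it with the neighbour method of Kneser~\cite{kne}.

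Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:cones} we show that every admissible parameter occurs as soon as the quotient at a point has an ovoid. This settles the parameter problem in several polar spaces of rank three, four and five (Corollary~\ref{allparameters}). Section~\ref{sec:examples} contains the two lattice constructions, and shows that $\cQ^+(11,p)$ has a non-trivial example for every prime $p\equiv1\pmod3$ (Theorem~\ref{modthree}). Section~\ref{sec:main} proves the main result, Theorem~\ref{main}. It states that for $p\equiv\pm1\pmod5$ there is a Cameron-Liebler set in $\cQ^+(11,p)$ such that both it and its complement contain a fixed positive proportion of all but boundedly many point-pencils. We do not obtain examples of rank seven or more, and we prove no classification theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Polar spaces}

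Let $\cP$ be a finite classical polar space of rank $d$ over $\F_q$, with $q^e+1$ generators through each $(d-2)$-space. We write $\bm{v}_P$ for the characteristic vector of the point-pencil with vertex $P$, and $\bm{j}$ for the all-one vector. A point-pencil contains a proportion $1/(q^{d+e-1}+1)$ of the generators. If $\cL$ has characteristic vector $\sum_P w(P)\bm{v}_P$, then its parameter is $\sum_P w(P)$. The vector $\bm{j}$ is a multiple of $\sum_P\bm{v}_P$ and has parameter $q^{d+e-1}+1$. The parameter of a degree one Cameron-Liebler set is an integer between $0$ and $q^{d+e-1}+1$ (see~\cite[Theorem 4.8]{drss} and~\cite[Lemma 5.3]{dd}).

An \emph{ovoid} is a point set that meets every generator exactly once. An ovoid of the quotient $P^\perp/P$ is the same as a set of lines of $\cP$ through $P$ such that each generator through $P$ contains exactly one of them. It has $q^{d+e-2}+1$ elements.

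\begin{lemma}\label{twopencils}
Suppose that a disjoint union of point-pencils of $\cQ^+(11,q)$ contains the point-pencils of two distinct collinear points. Then $\cQ^+(9,q)$ has an ovoid.
\end{lemma}
\begin{proof}
The vertices of the pencils in the union are pairwise non-collinear, so one of the two points, say $R$, is not a vertex. Every generator through $R$ contains exactly one vertex. The lines joining $R$ to the vertices collinear with it therefore form an ovoid of $R^\perp/R$.
\end{proof}

\subsection*{Lattices}

All lattices are positive definite. We put $Q(v)=\frac12(v,v)$. A lattice $M$ is \emph{even} if $Q(M)\subseteq\Z$. Its dual is $M^*$, and its \emph{discriminant form} is the group $M^*/M$ with the form $Q$ modulo $1$. The first lemma is well known; see~\cite{cs} for the facts used in its proof.

\begin{lemma}\label{classes}
\begin{itemize}
\item[(i)] Every even lattice of rank $10$ and determinant $3$ is isometric to $E_8\oplus A_2$.
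\item[(ii)] Every even lattice of rank $12$ and determinant $5$ is isometric to $M_1=E_8\oplus A_4$ or to the orthogonal complement $M_2$ of $A_4$ in $D_{16}^+$.
\item[(iii)] The number of pairs $\pm u$ with $Q(u)=2/5$ is five in $M_1^*$ and one in $M_2^*$.
\item[(iv)] Let $\mathcal{N}$ be the set of positive rationals congruent to $0$, $2/5$ or $3/5$ modulo $1$. For $i=1,2$, the values of $Q$ on $M_i^*\setminus\{0\}$ lie in $\mathcal{N}$, and each $n\in\mathcal{N}$ is taken on a primitive vector of $M_i^*$.
\end{itemize}
\end{lemma}
\begin{proof}
By Milgram's formula the discriminant form is the negative of that of $E_6$ in case (i), and the negative of that of $A_4$ in case (ii). By gluing, the lattice is the orthogonal complement of $E_6$, respectively $A_4$, in an even unimodular lattice of rank $16$. The latter is $E_8\oplus E_8$ or $D_{16}^+$. The root system $D_{16}$ has no subsystem $E_6$. In the three other cases the subsystems form a single orbit. The complements of $E_6$ and $A_4$ in $E_8$ are $A_2$ and $A_4$. This proves (i) and (ii).

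The lattice $M_2^*$ is the projection of $D_{16}^+$ orthogonal to $A_4$. It consists of the vectors $(m/\sqrt5,y_1,\dots,y_{11})$ for which $(m,y_1,\dots,y_{11})$ lies in $\Z^{12}\cup(\Z+\frac12)^{12}$ and has even coordinate sum. Here $Q=2/5$ forces $m=\pm2$ and $y=0$. In $M_1^*$ the vectors with $Q=2/5$ are the ten minimal vectors of $A_4^*$. This proves (iii).

The discriminant form of $A_4$ takes the values $0$, $2/5$ and $3/5$. The lattice $A_4^*$ has primitive vectors with $Q=2/5$, $3/5$ and $1$, and $Q$ takes every non-negative integer value on $E_8$. This gives (iv) for $M_1$. For $M_2$ and $n\in\mathcal{N}\setminus\{2/5\}$, choose $m\in\{0,1,2\}$ such that $2n-m^2/5$ is a positive integer congruent to $m$ modulo $2$. Write this integer as $\sum y_i^2$ with $y_1=1$ and $y_2=0$. The resulting vector is primitive.
\end{proof}

Now let $L$ be an even lattice of rank $2d$ and determinant $\Delta$. Let $p$ be an odd prime such that $(-1)^d\Delta$ is a non-zero square modulo $p$. Then $\overline L=L/pL=L^*/pL^*$ carries a hyperbolic quadratic form, which defines a quadric $\cQ^+(2d-1,p)$. We write $\bar v$ for the image of $v\in L^*$. For a totally singular subspace $U$ of $\overline L$ we put
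\[
L_U=p^{-1/2}\{v\in L:\bar v\in U\},\qquad \Lambda_U=p^{-1/2}\{v\in L^*:\bar v\in U\}.
\]

\begin{lemma}\label{neighbours}
The lattice $L_U$ is even. Its discriminant form is the orthogonal sum of $\Lambda_U/L_U$, which is isomorphic to $L^*/L$ as a group, and of $U^\perp/U$ with the form $Q/p$. In particular, if $\sigma$ is a generator, then $L_\sigma$ has determinant $\Delta$ and $L_\sigma^*=\Lambda_\sigma$.
\end{lemma}
\begin{proof}
If $v\in L$ and $\bar v\in U$, then $p$ divides $Q(v)$, so $L_U$ is even. Since $L_U\supseteq\sqrt p\,L$, we have $L_U^*\subseteq p^{-1/2}L^*$, and hence $L_U^*=p^{-1/2}\{v\in L^*:\bar v\in U^\perp\}$. The $p$-part of $L_U^*/L_U$ is $U^\perp/U$. The part of order prime to $p$ is $\Lambda_U/L_U$, which is isomorphic to $L^*/L$ because $pL^*+L=L^*$.
\end{proof}

\subsection*{Theta series}

This subsection is only needed in Section~\ref{sec:main}. Let $M$ be an even lattice of rank $12$, and let $(\bm{e}_a)$ be the standard orthonormal basis of $\C[M^*/M]$. The theta series
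\[
\theta_M(z)=\sum_{u\in M^*}e^{2\pi iQ(u)z}\,\bm{e}_{u+M},\qquad z=\xi+iy,\ y>0,
\]
is a modular form of weight $6$ for $\SL_2(\Z)$ with respect to the Weil representation $\rho$ of the discriminant form~\cite[Theorem 4.1]{bor}. Put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We use the following standard properties (see~\cite{sch}).
\begin{itemize}
\item The representation $\rho$ is unitary, and $\rho(T)\bm{e}_a=e^{2\pi iQ(a)}\bm{e}_a$.
\item An orthogonal sum of discriminant forms gives the tensor product of the representations.
\item For a hyperbolic $\F_p$-space of dimension $2m$ with the form $Q/p$, the group $\Gamma_0(p)$ fixes $\bm{e}_0$, and $\rho(S)^{\pm1}\bm{e}_0=p^{-m}\sum_a\bm{e}_a$.
\end{itemize}

Let $D$ be the discriminant form of $A_4$. The discriminant forms of $M_1$ and $M_2$ are isometric to $D$, in a way that is unique up to sign. So $\theta_{M_1}$ and $\theta_{M_2}$ are well-defined $\C[D]$-valued forms, and
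\[
G=\theta_{M_1}-\theta_{M_2}
\]
is a cusp form. It is non-zero by Lemma~\ref{classes}(iii). An element $b\in D$ is determined up to sign by $Q(b)$. We may therefore write $a(n)$, $n\in\mathcal{N}$, for the Fourier coefficient of $G$ at $e^{2\pi inz}\bm{e}_b$, where $Q(b)\equiv n\pmod1$. As for every cusp form of weight $6$, the norm $\|G(z)\|$ decays exponentially as $y\to\infty$, and
\begin{equation}\label{hecke}
\|G(z)\|=O(y^{-3}),\qquad a(n)=O(n^3).
\end{equation}

Let $\cF$ be the standard fundamental domain of $\SL_2(\Z)$, put $d\mu=y^{-2}d\xi\,dy$, and let $(F,G)=\int_\cF\langle F,G\rangle y^6\,d\mu$ be the Petersson product. By the Siegel--Weil theorem~\cite{sie,weil}, the average of $\theta_{M_1}$ and $\theta_{M_2}$ with weights proportional to $1/|\Aut M_i|$ is an Eisenstein series, and so is orthogonal to $G$. We have $|\Aut M_1|=696729600\cdot240$ and $|\Aut M_2|=2^{11}\cdot11!$, and these numbers are in the ratio $45:22$. Hence
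\begin{equation}\label{siegel}
(\theta_{M_2},G)=-\delta\,(G,G),\qquad\text{where }\delta=\tfrac{22}{67}.
\end{equation}

\section{Cones over ovoids}\label{sec:cones}

It was observed in~\cite[Remark 4.3]{drss} that all parameters occur in a polar space that has an ovoid. We show that an ovoid in rank one lower is already sufficient.

\begin{theorem}\label{cone}
Let $P_0$ be a point of a polar space $\cP$ of rank $d\geq2$ and parameter $e$ over $\F_q$, and let $\cO$ be an ovoid of $P_0^\perp/P_0$. Let $0\leq s\leq q-1$. For each line $\ell\in\cO$ choose a set $Z_\ell\subseteq\ell\setminus\{P_0\}$ of $s$ or $s+1$ points, and let $k$ be the number of these sets that have size $s+1$. Then
\[
\bm{\chi}=\sum_{\ell\in\cO}\sum_{R\in Z_\ell}\bm{v}_R-s\,\bm{v}_{P_0}
\]
is the characteristic vector of a degree one Cameron-Liebler set with parameter $sq^{d+e-2}+k$.
\end{theorem}
\begin{proof}
Let $\sigma$ be a generator. If $P_0\in\sigma$, then $\sigma$ contains one line $\ell\in\cO$ and meets the others only in $P_0$. So $\bm{\chi}_\sigma=|Z_\ell|-s\in\{0,1\}$.

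If $P_0\notin\sigma$, then $\sigma$ meets a line of $\cP$ through $P_0$ if and only if that line lies in the generator $\langle P_0,\sigma\cap P_0^\perp\rangle$. So $\sigma$ meets exactly one $\ell\in\cO$, in exactly one point. The entry $\bm{\chi}_\sigma$ is $1$ if this point lies in $Z_\ell$, and $0$ otherwise.

The sum of the weights is $s(q^{d+e-2}+1)+k-s$.
\end{proof}

\begin{corollary}\label{allparameters}
In each of the following polar spaces, a degree one Cameron-Liebler set with parameter $x$ exists if and only if $x$ is an integer with $0\leq x\leq x_{\max}$.
\begin{itemize}
\item[(i)] $\cQ(6,q)$ and $\cQ^+(7,q)$ for all $q$, with $x_{\max}=q^3+1$.
\item[(ii)] $\mathcal{H}(5,q^2)$ for all $q$, with $x_{\max}=q^5+1$.
\item[(iii)] $\cQ(8,q)$ for $q$ a power of $3$, with $x_{\max}=q^4+1$.
\item[(iv)] $\cQ^+(9,q)$ for $q$ even, prime or $q\not\equiv1\pmod3$, with $x_{\max}=q^4+1$.
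\end{itemize}
\end{corollary}
\begin{proof}
The spaces $\cQ(4,q)$, $\cQ^+(5,q)$, $\mathcal{H}(3,q^2)$ and $\cQ(6,3^h)$ have ovoids, and so has $\cQ^+(7,q)$ for the values of $q$ in (iv); see~\cite{ckw,dbkm,kan}. In Theorem~\ref{cone} we can take any $s$ with $0\leq s\leq q-1$ and any $k$ with $0\leq k\leq q^{d+e-2}+1$. This gives all integers from $0$ to $q^{d+e-1}+1$.
\end{proof}

The next lemma is used in Section~\ref{sec:examples}.

\begin{lemma}\label{conenontrivial}
Let $d\geq4$, let $q\geq5$ be odd, and suppose that $\cQ^+(2d-3,q)$ has an ovoid. Then $\cQ^+(2d-1,q)$ has a non-trivial degree one Cameron-Liebler set with parameter $q^{d-2}(q-1)/2$.
\end{lemma}
\begin{proof}
Put $t=q^{d-2}\geq25$. Apply Theorem~\ref{cone} with $s=(q-1)/2$ and $k=0$, choosing the $t+1$ sets $Z_\ell$ independently and uniformly at random. Let $\cL$ be the resulting set.

Let $R$ be a point not collinear with $P_0$. On each $\ell\in\cO$ there is a unique point $R_\ell$ collinear with $R$. A generator through $R$ and $R_\ell$ lies in $\cL$ if and only if $R_\ell\in Z_\ell$. So the pencil of $R$ is contained in $\cL$ or in its complement with probability at most $2(3/5)^{t+1}$. There are $q^{2d-2}\leq t^3$ such points, and $2t^3(3/5)^{t+1}<1$. Hence we can choose the sets $Z_\ell$ so that this happens for no $R$.

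No generator through $P_0$ lies in $\cL$, so $\cL$ contains no pencil with vertex in $P_0^\perp$ either. If the complement of $\cL$ were a disjoint union of pencils, then the vertices would be pairwise non-collinear points of $P_0^\perp$. There are at most $t+1$ of those, as one sees in $P_0^\perp/P_0$. But the complement has parameter $(q-s)t+1>t+1$.
\end{proof}

\section{Examples from lattices}\label{sec:examples}

No ovoid of $\cQ^+(9,q)$ is known, so Theorem~\ref{cone} gives no example of rank six. We now present two constructions that do.

\subsection*{The quadrics $\cQ^+(11,p)$, $p\equiv1\pmod3$}

Let $p\equiv1\pmod3$ be a prime and let $L=E_8\oplus A_2$. Since $-3$ is a square modulo $p$, the space $\overline L$ defines $\cQ^+(9,p)$. Fix $\gamma\in L^*\setminus L$ and put
\[
Y=\{v\in\gamma+L: Q(v)=p/3\}.
\]
For $v\in Y$ the vector $\bar v$ is singular. It is non-zero, as $Q\geq p^2/3$ on $pL^*\setminus\{0\}$. The set $Y$ will serve as a substitute for an ovoid.

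\begin{lemma}\label{triples}
For every generator $\sigma$ of $\cQ^+(9,p)$ there are exactly three vectors $v\in Y$ with $\bar v\in\sigma$, and their sum is zero. Moreover, there is a point of $\cQ^+(9,p)$ that is spanned by each of three different vectors of $Y$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{classes} and~\ref{neighbours}, $L_\sigma\cong E_8\oplus A_2$. The vectors $v/\sqrt p$ with $v\in\gamma+L$ and $\bar v\in\sigma$ form a non-zero coset of $L_\sigma$ in $L_\sigma^*$. Such a coset has exactly three vectors with $Q=1/3$, and they add up to zero.

Identify $A_2$ with $\Z[\omega]$, where $\omega$ is a primitive cube root of unity, so that $Q$ is the field norm and $A_2^*=\Z[\omega]/\sqrt{-3}$. Choose $\beta\in\Z[\omega]$ of norm $p$, with the sign for which $v=\beta/\sqrt{-3}$ lies in $\gamma+L$. Then $v,\omega v,\omega^2v\in Y$. These vectors are proportional modulo $p$, because $\beta$ generates a one-dimensional ideal of $\Z[\omega]/p\Z[\omega]$.
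\end{proof}

\begin{example}\label{carry}
Let $\cQ^+(11,p)$ be the quadric of the orthogonal sum of $\overline L$ and a hyperbolic plane. Let $f$ be a non-zero singular vector of this plane and put $P_0=\langle f\rangle$. For $v\in Y$ and $t\in\{0,\dots,p-1\}$ let $R_{v,t}=\langle\bar v+(t+\frac13)f\rangle$, where $\frac13$ is taken in $\F_p$. Put
\[
\bm{\chi}=\frac1p\Bigl(\bm{j}+\sum_{v\in Y}\sum_{t=0}^{p-1}t\,\bm{v}_{R_{v,t}}\Bigr)-\bm{j}-\Bigl(\frac{3(p-1)}2+\frac1p-1\Bigr)\bm{v}_{P_0}.
\]
By Lemma~\ref{triples}, a generator through $P_0$ contains $R_{v,t}$ for three vectors $v$ and all $t$. So $\bm{\chi}$ vanishes on these generators.

Let $\sigma$ be any other generator. Then $\sigma\cap P_0^\perp=\{u+\lambda(u)f:u\in\sigma_0\}$ for a generator $\sigma_0$ of $\cQ^+(9,p)$ and a linear form $\lambda$ on $\sigma_0$. Each pair $(\sigma_0,\lambda)$ arises from exactly one $\sigma$. Let $v_1,v_2,v_3\in Y$ be the three vectors belonging to $\sigma_0$, and define $t_i\in\{0,\dots,p-1\}$ by $\lambda(\bar v_i)=t_i+\frac13$. Since $v_1+v_2+v_3=0$, the integer $t_1+t_2+t_3+1$ is divisible by $p$. It lies between $1$ and $3p-2$, so
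\begin{equation}\label{carryvalue}
\bm{\chi}_\sigma=\frac{t_1+t_2+t_3+1}{p}-1\in\{0,1\}.
\end{equation}
Hence $\bm{\chi}$ is the characteristic vector of a degree one Cameron-Liebler set.

For fixed $\sigma_0$, each $t_i$ has mean $(p-1)/2$ as $\lambda$ varies, so~\eqref{carryvalue} has mean $(p-1)/(2p)$. The generators that miss $P_0$ are $p^5$ times as numerous as those through $P_0$. The parameter is therefore $p^4(p-1)/2$.
\end{example}

When $\bar v_1$ and $\bar v_2$ are independent, the support of~\eqref{carryvalue} comes from a triangle in $\mathrm{AG}(2,p)$. This triangle appears in the work of Kiss and Somlai~\cite{ks} on sets with three special directions.

\begin{theorem}\label{modthree}
For every prime $p\equiv1\pmod3$, the quadric $\cQ^+(11,p)$ has a non-trivial degree one Cameron-Liebler set with parameter $p^4(p-1)/2$. If $\cQ^+(9,p)$ has no ovoid, then Example~\ref{carry} is such a set.
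\end{theorem}
\begin{proof}
If $\cQ^+(9,p)$ has an ovoid, we apply Lemma~\ref{conenontrivial}. So assume that it has none, and let $\cL$ be the set of Example~\ref{carry}.

Let $\ell$ be the line joining $P_0$ to the point given by the second part of Lemma~\ref{triples}, and let $R\in\ell\setminus\{P_0\}$. All generators through $R$ that miss $P_0$ have the same vectors $v_i$ and the same values $t_i$. So $\bm{\chi}$ has a constant value $c(R)$ on them. The mean of $c(R)$ over $\ell\setminus\{P_0\}$ is $(p-1)/(2p)$. Hence there are points $R_0,R_1\in\ell\setminus\{P_0\}$ with $c(R_0)=0$ and $c(R_1)=1$.

The complement of $\cL$ contains the pencils of $P_0$ and $R_0$. By Lemma~\ref{twopencils} it is not a disjoint union of pencils. If $\cL$ were a disjoint union of pencils, then so would be the union of $\cL$ and the pencil of $P_0$. This union contains the pencils of $P_0$ and $R_1$, again contradicting Lemma~\ref{twopencils}.
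\end{proof}

\subsection*{The quadrics $\cQ^+(11,p)$, $p\equiv\pm1\pmod5$}

From now on $p\equiv\pm1\pmod5$ is a prime and $L=E_8\oplus A_4$. Since $5$ is a square modulo $p$, the space $\overline L$ defines $\cQ^+(11,p)$. By Lemmas~\ref{classes} and~\ref{neighbours}, the lattice $L_\sigma$ of a generator $\sigma$ is isometric to $M_1$ or to $M_2$.

\begin{definition}
We denote by $\cL_p$ the set of generators $\sigma$ of $\cQ^+(11,p)$ with $L_\sigma\cong M_1$.
\end{definition}

\begin{theorem}\label{modfive}
Let $X$ be the set of pairs $\pm v$ in $L^*$ with $Q(v)=2p/5$. Then $\cL_p$ is a degree one Cameron-Liebler set with parameter $(|X|-p^5-1)/4$.
\end{theorem}
\begin{proof}
For $\pm v\in X$ the vector $\bar v$ is singular and non-zero, so it spans a point of the quadric. The number of pairs $\pm v\in X$ with $\bar v\in\sigma$ is the number of pairs $\pm u$ in $L_\sigma^*$ with $Q(u)=2/5$. By Lemma~\ref{classes}(iii) it is five if $\sigma\in\cL_p$ and one otherwise. So the characteristic vector of $\cL_p$ is
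\[
\frac14\Bigl(\sum_{\pm v\in X}\bm{v}_{\langle\bar v\rangle}-\bm{j}\Bigr).\qedhere
\]
\end{proof}

For $p=11$, the theta series of $E_8$ and $A_4^*$ give $|X|=373260$. The parameter of $\cL_{11}$ is thus $53052$, out of a maximum of $11^5+1=161052$.

\section{Non-triviality results}\label{sec:main}

For a point $P$ of $\cQ^+(11,p)$, let $\delta_P$ be the proportion of the generators through $P$ that lie in $\cL_p$. We will show that $\delta_P$ is governed by the short vectors of $\Lambda_P$. Equidistribution results of a related kind, for neighbours containing a fixed sublattice, were proved by Chenevier~\cite{che}. Here we need an estimate that is uniform in $P$. All implied constants in this section are absolute.

\begin{lemma}\label{counting}
For every point $P$ the following statements hold.
\begin{itemize}
\item[(i)] If $y\geq\sqrt3/(2p)$, then $\sum_{u\in\Lambda_P}e^{-2\pi Q(u)y}=O(p)$.
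\item[(ii)] If $1\leq t\leq p$, then the number of $u\in\Lambda_P$ with $Q(u)\leq t$ is $O(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
The lattice $\Lambda_P$ is the union of $p$ cosets of $\sqrt p\,L^*$. The sum of $e^{-\pi\sqrt3\,Q(v)}$ over a translate of $L^*$ is bounded independently of the translate. This proves (i).

The form $5(\cdot,\cdot)$ is integral on $\Lambda_P$. It vanishes modulo $p$ on $\sqrt p\,L^*$, which has index $p$ in $\Lambda_P$, so its rank modulo $p$ is at most $2$. The Gram determinant of $k\geq2$ independent vectors for this form is therefore a positive multiple of $p^{k-2}$. By Hadamard's inequality, the successive minima $\mu_1\leq\dots\leq\mu_{12}$ of $\Lambda_P$ satisfy $1/\mu_1=O(1)$ and $1/(\mu_1\cdots\mu_k)=O(p^{1-k/2})$ for $k\geq2$.

The number of lattice points of length at most $r$ is $O(\prod_i(1+r/\mu_i))$; see~\cite{bhw}. Take $r=\sqrt{2t}$ and expand the product. The terms of degree at most one in $r$ are $O(t)$, and a term of degree $k\geq2$ is $O(t^{k/2}p^{1-k/2})=O(t)$.
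\end{proof}

For $n\in\mathcal{N}$ we put
\[
\kappa(n)=\frac{24\,a(n)}{(4\pi n)^5\,(G,G)},\qquad \delta_n=\delta+2\sum_{j\geq1}\kappa(j^2n).
\]
These numbers do not depend on $p$. By~\eqref{hecke} we have $\kappa(n)=O(n^{-2})$, and so $\delta_n\to\delta$ as $n\to\infty$.

\begin{lemma}\label{formula}
For every point $P$ and every $\tau$ with $1\leq\tau\leq p$,
\[
\delta_P=\delta+\sum_{\substack{u\in\Lambda_P\\0<Q(u)\leq\tau}}\kappa(Q(u))+O(1/\tau).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{neighbours}, the discriminant form of $L_P$ is $D\oplus E$. Here $D=\Lambda_P/L_P$, and $E=P^\perp/P$ is a hyperbolic $\F_p$-space of dimension $10$. Put
\[
\Phi(z)=\langle\theta_{L_P}(z),G(z)\otimes\bm{e}_0\rangle\,y^6 .
\]
The transformation laws and the unitarity of $\rho$ give
\begin{equation}\label{transform}
\Phi(gz)=\langle\theta_{L_P}(z),G(z)\otimes\rho_E(g)^{-1}\bm{e}_0\rangle\,y^6\qquad\text{for }g\in\SL_2(\Z).
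\end{equation}
In particular $\Phi$ is invariant under $\Gamma_0(p)$. We evaluate the integral $I$ of $\Phi\,d\mu$ over a fundamental domain of $\Gamma_0(p)$ in two ways.

First we use the domain $\cF\cup\bigcup_{j=0}^{p-1}ST^j\cF$. For a generator $\sigma$ through $P$, let $\bm{e}_\sigma$ be the sum of the vectors $\bm{e}_a$ with $a\in\sigma/P\subseteq E$. A non-zero singular vector of $E$ lies in a proportion $1/(p^4+1)$ of the subspaces $\sigma/P$. Hence
\[
\bm{e}_0+\sum_{j=0}^{p-1}\rho_E(ST^j)^{-1}\bm{e}_0=\bm{e}_0+p^{-4}\sum_{a\in E,\ Q(a)=0}\bm{e}_a=(1+p^{-4})\,\operatorname*{mean}_{\sigma\ni P}\bm{e}_\sigma .
\]
The lattice $L_\sigma^*$ is the preimage of $D\oplus\sigma/P$ in $L_P^*$, so $\langle\theta_{L_P},G\otimes\bm{e}_\sigma\rangle=\langle\theta_{L_\sigma},G\rangle$. The mean of $\theta_{L_\sigma}$ over the generators through $P$ is $\theta_{M_2}+\delta_PG$. With~\eqref{siegel} and~\eqref{transform} we find
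\begin{equation}\label{first}
I=(1+p^{-4})(\delta_P-\delta)(G,G).
\end{equation}

The map $W:z\mapsto-1/(pz)$ normalises $\Gamma_0(p)$. Applying it to the first domain, we get the fundamental domain
\[
W\cF\cup\bigcup_{j=0}^{p-1}(\cF+j)/p .
\]
Its second part lies in a vertical strip of width $1$. It contains the part of this strip with $y\geq1/p$, and it is contained in the part with $y\geq\sqrt3/(2p)$. We estimate three contributions.

A point of $W\cF$ has the form $S(pw)$ with $w\in\cF$. Since $L_P^*\subseteq p^{-1/2}L^*$, we have $\|\theta_{L_P}(pw)\|=O(1)$. By~\eqref{transform} and the exponential decay of $G$, it follows that $\Phi=O(1/p)$ on $W\cF$. This set has measure $\pi/3$, so it contributes $O(1/p)$.

If $\sqrt3/(2p)\leq y\leq1/p$, then Lemma~\ref{counting}(i) and~\eqref{hecke} give $\Phi=O(py^3)=O(p^{-2})$. This part of the strip has measure $O(p)$, so it also contributes $O(1/p)$.

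On the remaining part we integrate over $\xi$ first. We obtain
\begin{equation}\label{second}
I=\sum_{u\in\Lambda_P\setminus\{0\}}a(Q(u))\int_{1/p}^\infty e^{-4\pi Q(u)y}\,y^4\,dy+O(1/p).
\end{equation}
By~\eqref{hecke}, a term with $Q(u)=n$ is $O(n^{-2}e^{-2\pi n/p})$. The terms with $n>p$ add up to $O(1/p)$ by Lemma~\ref{counting}(i). The terms with $\tau<n\leq p$ add up to $O(1/\tau)$ by Lemma~\ref{counting}(ii) and partial summation. Each of the $O(\tau)$ terms with $n\leq\tau$ equals $\kappa(n)(G,G)+O(\tau^3p^{-5})$. The lemma follows by comparing~\eqref{first} and~\eqref{second}.
\end{proof}

We call a point $P$ \emph{$\tau$-exceptional} if $\Lambda_P$ contains two linearly independent vectors with $Q\leq\tau$.

\begin{lemma}\label{threetypes}
For each $\tau\geq1$ there is a constant $C(\tau)$ such that the following statements hold for all $p>100\tau^2$.
\begin{itemize}
\item[(i)] At most $C(\tau)$ points are $\tau$-exceptional.
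\item[(ii)] If $\Lambda_P$ has no vector with $0<Q\leq\tau$, then $\delta_P=\delta+O(1/\tau)$.
\item[(iii)] Every other point is spanned by $\bar v$ for a primitive vector $v\in L^*$ with $Q(v)=np$, where $n\in\mathcal{N}$ and $n\leq\tau$. For any such $v$, if $P=\langle\bar v\rangle$ is not $\tau$-exceptional, then $\delta_P=\delta_n+O(1/\tau)$.
\end{itemize}
\end{lemma}
\begin{proof}
A vector $v\in L^*$ with $0<Q(v)\leq\tau p$ does not lie in $pL^*$, since $Q\geq2p^2/5$ on $pL^*\setminus\{0\}$. So $v$ is a multiple of a primitive vector by an integer prime to $p$, and the two span the same point.

Let $P$ be $\tau$-exceptional. Then there are independent $v_1,v_2\in L^*$ with $Q(v_i)\leq\tau p$ and $\langle\bar v_1\rangle=\langle\bar v_2\rangle=P$. Let $K$ be the intersection of $L^*$ with the plane that they span. As $\bar v_1$ and $\bar v_2$ are dependent, the index of $\Z v_1+\Z v_2$ in $K$ is divisible by $p$. Hence $\det K\leq(2\tau p)^2/p^2=4\tau^2$. The fixed lattice $L^*$ has only finitely many sublattices of rank two with determinant at most $4\tau^2$. For each of them $25\det K$ is a positive integer smaller than $p$. So $K/pK$ is non-degenerate and has at most two singular points. This proves (i).

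Statement (ii) is immediate from Lemma~\ref{formula}. The first part of (iii) follows from the first paragraph and Lemma~\ref{classes}(iv), since $\Lambda_P\subseteq L_\sigma^*$ for a generator $\sigma$ through $P$. If $P$ is not $\tau$-exceptional, then the vectors in the sum of Lemma~\ref{formula} are the vectors $\pm jv/\sqrt p$ with $j\geq1$ and $j^2n\leq\tau$. The terms of $\delta_n$ with $j^2n>\tau$ add up to $O(1/\tau)$.
\end{proof}

\begin{lemma}\label{limits}
Let $x_p$ be the parameter of $\cL_p$. Then $x_p/(p^5+1)\to\delta$ as $p\to\infty$. Moreover $0<\delta_n<1$ for all $n\in\mathcal{N}$.
\end{lemma}
\begin{proof}
The ratio $x_p/(p^5+1)$ is the mean of $\delta_P$ over all points, and there are more than $p^{10}$ points. For fixed $\tau$, all but $O(\tau^6p^6)$ of them are covered by Lemma~\ref{threetypes}(ii). Letting first $p$ and then $\tau$ tend to infinity gives the first statement.

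Fix $n\in\mathcal{N}$ and $\tau\geq\max(1,n)$, and let $p>100\tau^2$. Let $r_i$ be the number of primitive vectors of $M_i^*$ with $Q=n$. By Lemma~\ref{classes}(iv), both $r_1$ and $r_2$ are positive. Let $Y_n$ be the set of primitive $v\in L^*$ with $Q(v)=np$. By the first paragraph of the previous proof, the vectors $v\in Y_n$ with $\bar v\in\sigma$ correspond, under $v\mapsto v/\sqrt p$, to the primitive vectors of $L_\sigma^*$ with $Q=n$. We count the pairs $(v,\sigma)$ with $\bar v\in\sigma$, once for all generators $\sigma$ and once for $\sigma\in\cL_p$. This gives
\[
|Y_n|=x_pr_1+(p^5+1-x_p)r_2,\qquad\sum_{v\in Y_n}\delta_{\langle\bar v\rangle}=x_pr_1 .
\]
By Lemmas~\ref{counting}(ii) and~\ref{threetypes}(i), only $O(\tau C(\tau))$ vectors of $Y_n$ span a $\tau$-exceptional point. All others have $\delta_{\langle\bar v\rangle}=\delta_n+O(1/\tau)$. We divide the second equation by the first and let $p$, and then $\tau$, tend to infinity. We find
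\[
\delta_n=\frac{\delta r_1}{\delta r_1+(1-\delta)r_2},
\]
which lies strictly between $0$ and $1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
There are absolute constants $c>0$ and $C$ with the following property. For every prime $p\equiv\pm1\pmod5$, the set $\cL_p$ is a degree one Cameron-Liebler set of $\cQ^+(11,p)$ with parameter $\left(\frac{22}{67}+o(1)\right)p^5$, and all but at most $C$ points $P$ satisfy
\[
c\leq\delta_P\leq1-c .
\]
In particular, $\cL_p$ and its complement together contain at most $C$ point-pencils, and $\cL_p$ is non-trivial for all sufficiently large $p$.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{modfive} and Lemma~\ref{limits}.

The numbers $\delta_n$ lie strictly between $0$ and $1$ and converge to $\delta$. So there is a $c>0$ such that $\delta$ and all $\delta_n$ lie in $[2c,1-2c]$. Fix $\tau$ so large that the error terms in Lemma~\ref{threetypes} are at most $c$. For $p>100\tau^2$, every point that is not $\tau$-exceptional then satisfies $c\leq\delta_P\leq1-c$. We take $C\geq C(\tau)$ large enough to cover the finitely many smaller primes as well.

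A disjoint union of pencils with parameter $x$ contains $x$ pencils. The parameters of $\cL_p$ and of its complement both tend to infinity, so for large $p$ neither set is such a union.
\end{proof}

The example descends to a parabolic quadric.

\begin{corollary}\label{parabolic}
For all sufficiently large primes $p\equiv\pm1\pmod5$, the quadric $\cQ(10,p)$ has a non-trivial degree one Cameron-Liebler set with parameter $\left(\frac{22}{67}+o(1)\right)p^5$.
\end{corollary}
\begin{proof}
Let $r\in L$ with $Q(r)=1$. The hyperplane $\bar r^\perp$ meets $\cQ^+(11,p)$ in a quadric $\cQ(10,p)$. Each generator $\sigma_0$ of $\cQ(10,p)$ lies in two generators $\sigma$ and $\sigma'$ of $\cQ^+(11,p)$, and the reflection in $r$ interchanges them. This reflection is an automorphism of $L$, so $L_\sigma\cong L_{\sigma'}$. Let $\cL'$ be the set of all $\sigma_0$ for which $\sigma$ and $\sigma'$ lie in $\cL_p$. It has the same parameter as $\cL_p$, since both the set and the point-pencils have half the size.

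For a point $P$ of $\cQ^+(11,p)$, consider the function $\sigma_0\mapsto(\bm{v}_P)_\sigma+(\bm{v}_P)_{\sigma'}$. If $P\in\bar r^\perp$, it is twice the characteristic vector of the pencil of $P$ in $\cQ(10,p)$. Otherwise it is the characteristic vector of the set of generators of the embedded quadric $\cQ^+(9,p)$ in $\bar r^\perp\cap P^\perp$. This vector is a linear combination of pencils by~\cite[Example 4.4]{drss}. Hence $\cL'$ has degree one.

Every pencil and every embedded $\cQ^+(9,p)$ of $\cQ(10,p)$ arises in this way from a point $P$. If its generators all lie in $\cL'$, then $\delta_P=1$, and if none does, then $\delta_P=0$. By Theorem~\ref{main} this happens at most $C$ times. These sets have parameter $1$ or $2$, so $\cL'$ is non-trivial for large $p$.
\end{proof}

\subsection*{Summary}

The existence results are collected in Table~\ref{summary}. They show that a theorem asserting triviality for all $q$ needs rank at least seven for hyperbolic quadrics, and rank at least six for parabolic quadrics. We do not know whether these bounds are sharp. We also have no example in $\cQ^+(11,q)$ when $q$ is not prime or $q\equiv2,8\pmod{15}$.

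\begin{table}[ht]
\centering
\small
\begin{tabular}{|c||c|c|c|}
\hline
Polar space & condition & result & Reference\\ \hline\hline
$\cQ(6,q)$, $\cQ^+(7,q)$, $\mathcal{H}(5,q^2)$ & none & all parameters occur & Corollary~\ref{allparameters}\\ \hline
$\cQ(8,q)$ & $q=3^h$ & all parameters occur & Corollary~\ref{allparameters}\\ \hline
$\cQ^+(9,q)$ & $q$ even, prime or $\not\equiv1\ (3)$ & all parameters occur & Corollary~\ref{allparameters}\\ \hline
$\cQ(10,p)$ & $p\equiv\pm1\ (5)$, $p$ large & non-trivial, $x\sim\frac{22}{67}p^5$ & Corollary~\ref{parabolic}\\ \hline
$\cQ^+(11,p)$ & $p\equiv1\ (3)$ & non-trivial, $x=\frac12p^4(p-1)$ & Theorem~\ref{modthree}\\ \hline
$\cQ^+(11,p)$ & $p\equiv\pm1\ (5)$, $p$ large & non-trivial, $x\sim\frac{22}{67}p^5$ & Theorem~\ref{main}\\ \hline
\end{tabular}
\caption{Existence results for degree one Cameron-Liebler sets. Here $p$ is a prime.}\label{summary}
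\end{table}

\end{document}
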